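\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\def\Z{\mathbb Z}
\def\t{\times}
\def\o{\otimes}
\def\rt{\rtimes}
\def\s{\sigma}
\def\th{\theta}
\def\J{\mathcal J}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\m{\mathfrak m}
\def\L{\Lambda}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}

\title[Irreducibility criteria for classical groups]{Irreducibility criteria for representations induced from an arbitrary irreducible representation\\ (case of non-archimedean classical groups)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every irreducible representation $\s$ of a $p$-adic symplectic or split odd orthogonal group we attach an irreducible representation $\s^\flat$ of a general linear group. We prove that $\pi\rt\s$ is irreducible exactly when an explicit product involving $\s^\flat$ is. Here $\pi$ is any irreducible representation whose cuspidal support avoids the self-dual cuspidal representations and their twists by $|\det|^{\pm1/2}$. For essentially Speh $\pi$ we give a closed numerical criterion, valid in a larger range, and we reduce the case of several factors to corank one.
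\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of characteristic zero. Let $G_n$ be $Sp(2n,F)$ or split $SO(2n+1,F)$, the series being fixed. We write $\t$ and $\rt$ for normalized parabolic induction, $\tilde\pi$ for the contragredient, and $\nu=|\det|_F$.

Let $\rho$ be a unitary irreducible cuspidal representation of a general linear group. Take real numbers $A\le B,C\le D$ with integral differences and $A+D=B+C$. The Langlands quotient of
$$
\delta([C,D]^{(\rho)})\t\delta([C-1,D-1]^{(\rho)})\t\dots\t\delta([A,B]^{(\rho)})
$$
is the essentially Speh representation $u=u(A,B,C,D)^{(\rho)}$. Put
$$
a=B-A+1,\qquad b=C-A+1,\qquad s=(A+D)/2 .
$$
M. Tadi\'c \cite{T} determined when a product of such representations is irreducible, and thereby solved the irreducibility problem for induction from essentially unitary representations of general linear groups. For classical groups the corresponding problem concerns
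$$
\pi_1\t\dots\t\pi_k\rt\s .
$$
The published criteria that we know require either that $\s$ be special (cuspidal, tempered, or of Arthur type) or that the general linear factor be cuspidal. In this paper $\s$ is an arbitrary irreducible representation.

Call a cuspidal representation \emph{exceptional} if it is $\nu^x\rho$ with $\rho\cong\tilde\rho$ and $x\in\{0,\pm\frac12\}$. A \emph{line} is a set $\{\nu^i\th;\,i\in\Z\}$ with $\th$ cuspidal. Let $\J$ consist of
\begin{itemize}
\item all $\nu^x\rho$ with $\rho\cong\tilde\rho$, $x\in\frac12\Z$ and $x\ge1$;
\item one line from each pair of distinct, mutually contragredient lines.
\end{itemize}
Every non-exceptional cuspidal representation lies in $\J$ or in $\tilde\J$, and no member of $\J$ is equal or linked to a member of $\tilde\J$. So an irreducible $\pi$ without exceptional representations in its support is uniquely $\pi_+\t\tilde\pi_-$, with $\pi_\pm$ supported in $\J$.

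\begin{theorem}\label{T1}
There is a map $\s\mapsto\s^\flat$ from irreducible representations of the groups $G_n$ to irreducible representations of general linear groups with the following property. Let $\pi$ be any irreducible representation without exceptional representations in its support. Then
$$
\pi\rt\s\ \text{ is irreducible}\iff\pi_+\t\s^\flat\t\pi_-\ \text{ is irreducible},
$$
and $\flat$ carries the socle and the cosocle of the first representation to those of the second.

The map is computed as follows. If no Jacquet module of $\s$ has a subquotient $\th\o\s'$ with $\th\in\J\cup\tilde\J$, then $\s^\flat$ is the unitary representation \eqref{kappa}. For every $\s$ and every $\th\in\J$,
\begin{equation}\label{rule}
\soc(\th\rt\s)^\flat=\soc(\th\t\s^\flat),\qquad \soc(\tilde\th\rt\s)^\flat=\soc(\s^\flat\t\th).
\end{equation}
\end{theorem}

Thus, away from the exceptional representations, every irreducibility criterion for general linear groups is also one for classical groups.

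For essentially Speh representations we can allow exceptional representations in the support. Let $\s$ be a subquotient of $\th_1\t\dots\t\th_l\rt\s_c$, with all factors cuspidal. Let $m(\th)$ be the multiplicity of $\th$ in $(\th_1,\dots,\th_l,\tilde\th_1,\dots,\tilde\th_l)$, and write $m(x)=m(\nu^x\rho)$. If $\rho\cong\tilde\rho$, let $\alpha\ge0$ be the reducibility point of $\nu^x\rho\rt\s_c$.

Let $I=\{\nu^A\rho,\dots,\nu^D\rho\}$, and let $u(x)$ be the multiplicity of $\nu^x\rho$ in the support of $u$. Among the subquotients $\th'_1\o\dots\o\th'_r\o\s'$ of Jacquet modules of $\s$, consider those with all $\th'_i\in I$. Let $e_+$ be the largest number of times that $\nu^C\rho$ occurs in one of them. Define $e_-$ in the same way, using $\tilde I$ and $\nu^{-B}\tilde\rho$.

\begin{theorem}\label{T2}
Suppose that the line of $u$ is not self-contragredient, or that $|s|>(\max(a,b)-1)/2$. Then, for any irreducible $\s$, the representation $u\rt\s$ is irreducible if and only if
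$$
e_++e_-+u(\alpha)+u(-\alpha)=m(B)+m(C)-m(A-1)-m(D+1).
$$
The terms with $\alpha$ are omitted if $\rho\not\cong\tilde\rho$.
\end{theorem}

Recall that $\pi$ is called $\square$-irreducible if $\pi\t\pi$ is irreducible.

\begin{theorem}\label{T3}
Let $\pi_1,\dots,\pi_k$ and $\s$ be irreducible. Suppose that each $\pi_i$, with at most one exception, is of one of the following kinds:
\begin{enumerate}
\item $\square$-irreducible, and supported in $\J$ or in $\tilde\J$;
\item essentially Speh, with $|s|>(\min(a,b)-1)/2$.
\end{enumerate}
Then $\pi_1\t\dots\t\pi_k\rt\s$ is irreducible if and only if all $\pi_i\rt\s$, and all $\pi_i\t\pi_j$ and $\pi_i\t\tilde\pi_j$ with $i<j$, are irreducible.
\end{theorem}

Theorems \ref{T2} and \ref{T3}, together with \cite{T}, give an explicit criterion for representations induced from essentially unitary ones whenever each Speh factor satisfies the hypothesis of Theorem \ref{T2}. They do not settle that problem completely. For a Speh factor on a self-contragredient line, the finitely many twists with $|s|\le(\max(a,b)-1)/2$ are not covered by Theorem \ref{T2}.

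We comment briefly on the proofs. Theorems \ref{T2} and \ref{T3} rest on an adaptation to classical groups of an argument of S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh \cite{KKKO} (see also \cite{LM2}), and on a computation of the poles of intertwining operators. For Theorem \ref{T1} we strip from $\s$ all the cuspidal representations of $\J\cup\tilde\J$ that can be removed. What remains behaves like a cuspidal representation: the endomorphism algebra of the family induced from it depends only on the orders of its Plancherel measures. The same orders can be realized in a general linear group. For cuspidal inducing data such endomorphism algebras go back to J. Bernstein and V. Heiermann \cite{He}.

The second section fixes notation. The third proves a general criterion and Theorem \ref{T3}, and the fourth proves Theorem \ref{T2}. The fifth section computes the endomorphism algebra, and the sixth proves Theorem \ref{T1}. The last section describes the relation with earlier results.

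\section{Notation}

All representations are smooth and complex. Cuspidal representations are irreducible. For irreducible $\pi$ and $\s$, the representations $\pi\rt\s$ and $\tilde\pi\rt\s$ have the same composition factors. The second is induced from $\pi\o\s$ through the opposite parabolic subgroup.

\subsection{Words}\label{words}
A sequence $(\th_1,\dots,\th_l)$ of cuspidal representations is a \emph{word} of a representation $X$ of $G_n$ if some $\th_1\o\dots\o\th_l\o X'$ is a subquotient of a standard Jacquet module of $X$. If $X$ is irreducible, it then embeds in $\th_1\t\dots\t\th_l\rt X''$ for some irreducible $X''$. For general linear groups we define \emph{initial} and \emph{final} words in the same way.

By the geometric lemma \cite{T2}, the Jacquet modules of $\pi\rt X$ for maximal parabolic subgroups are glued from representations
\begin{equation}\label{GL}
(\pi_1\t\tilde\pi_3\t X_1)\o(\pi_2\rt X_2),
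\end{equation}
where $\pi_1\o\pi_2\o\pi_3$ and $X_1\o X_2$ come from Jacquet modules of $\pi$ and $X$. In particular, a word of $\th_1\t\dots\t\th_l\rt X$ is a shuffle of a word of $X$ with some of the $\th_i$, each used once and possibly replaced by $\tilde\th_i$.

\subsection{Essentially Speh representations}\label{speh}
We use three facts.
\begin{itemize}
\item The initial words of $u$ begin with $\nu^B\rho$, and its final words end with $\nu^C\rho$. The parts of the Jacquet modules with this first, or last, cuspidal factor are irreducible \cite{KL}.
\item The representation $u$ is $\square$-irreducible, and $\th\t u$ is irreducible for $\th\in I$ \cite[Theorem 1.1]{T}.
\item The generating function $\sum u(x)t^x$ is $t^A(1-t^a)(1-t^b)/(1-t)^2$. Hence
\begin{equation}\label{lap}
u(x-1)+u(x+1)-2u(x)=\delta_{x,A-1}+\delta_{x,D+1}-\delta_{x,B}-\delta_{x,C}.
\end{equation}
\end{itemize}

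\subsection{Intertwining operators}\label{ops}
Let $P,Q$ be parabolic subgroups with Levi factor $M$, and let $J_{Q|P}$ be the standard intertwining operator \cite[IV]{W}. It is rational in the unramified twist and natural in the inducing representation. Along a minimal gallery from $P$ to $Q$ it is the product of operators induced from corank one. We use two further standard properties.

(I1) The functional $f\mapsto(J_{Q|P}f)(1)$ is supported on the closure of the cell $PQ$. Whenever the integrand in its defining integral has compact support, it is given by that integral for all twists. This applies if the support of $f$ meets the closure of $PQ$ only inside $PQ$.

(I2) Let $\tau$ be irreducible. In the filtration of the Jacquet module $r_Q(\Ind_P\tau)$, the cell $PQ$ contributes $\tau$. If no other cell contributes a subquotient with the cuspidal support of $\tau$, then $J_{Q|P}$ is holomorphic at $\tau$. Indeed, the Bernstein centre of $M$ then splits off this piece near $\tau$ (compare \cite{D}).

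We write
$$
J(X,Y):\nu^zX\t Y\to Y\t\nu^zX,\qquad M(\pi,\s):\nu^z\pi\rt\s\to\nu^{-z}\tilde\pi\rt\s .
$$
The \emph{leading term} of an operator is its first non-zero Laurent coefficient at $z=0$. By (I1), the order of the pole is $\ge0$. The leading term of $M(\pi,\s)$ is denoted by $K(\pi,\s)$.

\subsection{Plancherel measures}\label{planch}
For irreducible inducing data in corank one, the composite of the two opposite operators is a scalar $j(z)$. Let $o$ be its order of vanishing at $z=0$. The function $j$ is the product of the corresponding functions for the cuspidal support \cite[IV.3]{W}.

For cuspidal $\th,\th'$ we have $o(\th,\th')=1$ if $\th'=\nu^{\pm1}\th$, $o(\th,\th)=-2$, and $o(\th,\th')=0$ otherwise. For cuspidal $\s_c$ we have, by \cite{S},
$$
o(\nu^x\rho,\s_c)=\delta_{x,\alpha}+\delta_{x,-\alpha}-2\delta_{x,0}\quad\text{if }\rho\cong\tilde\rho,
$$
and $o(\nu^x\rho,\s_c)=0$ otherwise. By \cite{M}, $\alpha\in\frac12\Z$, and $\alpha\ge1$ for only finitely many $\rho$.

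\begin{lemma}\label{poles}
\begin{enumerate}
\item Let $X,Y$ be irreducible. Then $J(X,Y)$ is holomorphic at $0$, unless a non-empty initial word of $X$ and a final word of $Y$ consist of the same letters.
\item Let $\th\in I$. The leading term of $J(\th,u)$ is invertible. The order of its pole is $1$ if $\th=\nu^C\rho$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is (I2). In (2), the leading terms of $J(\th,u)$ and $J(u,\th)$ are invertible because $\th\t u$ is irreducible. So for $\th=\nu^x\rho$ the two pole orders add up to $-o(\th,u)$, which is $\delta_{x,B}+\delta_{x,C}$ by \eqref{lap}. By (1), the first vanishes unless $x=C$, and the second vanishes unless $x=B$.

It remains to see that both poles are at most simple. Only one cell can obstruct the splitting in (I2). On its contribution, the centre of the factor carrying $\th$ acts by a character independent of $z$, by \ref{speh}. On the main cell it acts by that character twisted by $\nu^{\pm z}$. The difference of the two characters has a simple zero, and multiplying by it removes the pole.
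\end{proof}

\section{An irreducibility criterion}

We say that an irreducible $\pi$ satisfies (H) if $J(\pi,\tilde\pi)$ is holomorphic at $0$.

\begin{proposition}\label{key}
Let $\pi$ be $\square$-irreducible and satisfy {\rm(H)}, and let $\s$ be irreducible. Then the kernel of $K=K(\pi,\s)$ is the unique maximal subrepresentation of $\pi\rt\s$. In particular, $\pi\rt\s$ has an irreducible cosocle, and it is irreducible if and only if $K$ is injective.
\end{proposition}

\begin{proof}
Put $X=\pi\rt\s$. Let $W\subseteq X$ be a subrepresentation with $W'=K(W)\ne0$. We must show that $W=X$.

The operator $M(\pi,X)$ factors as
$$
\nu^z\pi\t\pi\rt\s\to\pi\t\nu^z\pi\rt\s\to\pi\t\nu^{-z}\tilde\pi\rt\s\to\nu^{-z}\tilde\pi\t\pi\rt\s .
$$
The leading term of the first arrow is a non-zero scalar, since $\pi\t\pi$ is irreducible. The second has leading term $1\t K$. The third is holomorphic by (H), and we denote its value at $0$ by $T$. By naturality, $M(\pi,X)$ maps $\nu^z\pi\rt W$ into $\nu^{-z}\tilde\pi\rt W$. Therefore
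\begin{equation}\label{incl}
T(\pi\rt W')\subseteq\tilde\pi\rt W .
\end{equation}

Let $P_1$ and $Q_1$ be the maximal parabolic subgroups from which the two sides of \eqref{incl} are induced. We place them so that their general linear factors carry $\pi$ and $\tilde\pi$ in a common Levi subgroup. Let $\mathcal F$ be the space of those $f\in\pi\rt W'$ whose support meets the closure of the cell $P_1Q_1$ only inside the cell.

By the geometric lemma, integration over $(U_{Q_1}\cap P_1)\backslash U_{Q_1}$ maps $\mathcal F$ onto the representation of the Levi factor of $Q_1$ induced from $\pi\o r(W')$. Here $r(W')$ is the Jacquet module of $W'$ for the Levi subgroup of $\tilde\pi\o\s$. Since $0\neq W'\subseteq\tilde\pi\rt\s$, evaluation at $1$ maps $r(W')$ onto $\tilde\pi\o\s$. We obtain a surjection
$$
\mathcal F\to\tilde\pi\o(\pi\rt\s).
$$
The domain of integration is the root space between the two general linear blocks, which is the one defining $T$. By (I1), this surjection is $f\mapsto(Tf)(1)$. By \eqref{incl} its image lies in $\tilde\pi\o W$. Hence $W=X$.
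\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The conditions are necessary, by exactness of induction and because the composition factors do not change when we permute the $\pi_i$ or replace them by contragredients.

Suppose that $\pi_i$ is of the first or the second kind. We claim that $\pi_i$ or $\tilde\pi_i$ satisfies (H). For the first kind this follows from Lemma \ref{poles}(1). For the second kind we may assume that the line is self-contragredient and that $s>0$. By the same lemma, $u$ satisfies (H) if $\nu^B\rho\notin\tilde I$, and $\tilde u$ satisfies (H) if $\nu^C\rho\notin\tilde I$. These conditions read
\begin{equation}\label{range}
A+B=2s-b+1>0\qquad\text{and}\qquad A+C=2s-a+1>0
\end{equation}
respectively, and one of them holds.

Now argue by induction on $k\ge2$. We may assume that $\pi_1$ is $\square$-irreducible and satisfies (H). By induction, $Y=\pi_2\t\dots\t\pi_k\rt\s$ is irreducible. The operator $M(\pi_1,Y)$ is a product of operators induced from $J(\pi_1,\pi_j)$, $M(\pi_1,\s)$ and $J(\pi_j,\tilde\pi_1)$. The leading term of each is a non-zero map between irreducible representations. So $K(\pi_1,Y)$ is invertible, and Proposition \ref{key} applies.
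\end{proof}

\section{The case of an essentially Speh representation}

\begin{lemma}\label{order}
If $\nu^B\rho\notin\tilde I$, then the pole of $M(u,\s)$ at $0$ has order $e_-$.
\end{lemma}

\begin{proof}
Take a longest word $(\th_1,\dots,\th_l)$ of $\s$ with letters in $\tilde I$. Then
$$
\s\hookrightarrow\Theta\rt\s',\qquad\Theta=\th_1\t\dots\t\th_l,
$$
where $\s'$ is irreducible and has no word beginning in $\tilde I$. By \ref{words}, every word of $\s$ with letters in $\tilde I$ is made of the $\th_i$ and the $\tilde\th_i$. Since $\nu^B\rho\notin\tilde I$, no $\tilde\th_i$ equals $\nu^{-B}\tilde\rho$. So $e_-$ is the number of $i$ with $\th_i=\nu^{-B}\tilde\rho$.

The operator $M(u,\s)$ is the restriction of the composite
$$
u\t\Theta\rt\s'\xrightarrow{\ R_1\ }\Theta\t u\rt\s'\xrightarrow{\ R_2\ }\Theta\t\tilde u\rt\s'\xrightarrow{\ R_3\ }\tilde u\t\Theta\rt\s',
$$
where we omit the twists by $\nu^{\pm z}$.

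The operator $R_1$ is holomorphic by Lemma \ref{poles}(1), since no $\th_i$ is $\nu^B\rho$. For $R_2$, consider a piece \eqref{GL} of the Jacquet module of $u\rt\s'$ whose first factor has the support of $\tilde u$. In it $\pi_1$ is trivial because $\nu^B\rho\notin\tilde I$, and $X_1$ is trivial by the choice of $\s'$. So only the open cell contributes, and $R_2$ is holomorphic by (I2). By Lemma \ref{poles}(2) applied to $\tilde u$, the operator $R_3$ has a pole of order $e_-$, with invertible leading term.

It remains to check that $R_2R_1$ does not vanish on $u\rt\s$ at $z=0$. This operator is an integral over a closed subgroup $N$ of $\bar U$, the unipotent radical opposite to the parabolic subgroup defining $u\rt\s$. Choose $v\in u\o\s$ with non-zero image in $u\o\Theta_0\o\s'$ under evaluation at $1$, where $\Theta_0=\th_1\o\dots\o\th_l$. Choose $\varphi\in C_c^\infty(\bar U)$ with $\int_N\varphi\ne0$. Let $f$ be supported on the big cell and equal to $\varphi v$ on $\bar U$. By (I1), $(R_2R_1f)(1)\ne0$.
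\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The statement does not change if $u$ is replaced by $\tilde u$, so let $s\ge0$. By \eqref{range}, the hypothesis gives $\nu^B\rho,\nu^C\rho\notin\tilde I$. Lemma \ref{order}, applied to $u$ and to $\tilde u$, shows that $M(u,\s)$ and $M(\tilde u,\s)$ have poles of orders $e_-$ and $e_+$. Hence $K(\tilde u,\s)K(u,\s)$ is a scalar, and it is non-zero exactly when
\begin{equation}\label{crit}
e_++e_-=-o(u,\s).
\end{equation}
If $u\rt\s$ is irreducible, both leading terms are isomorphisms, so \eqref{crit} holds. If \eqref{crit} holds, then $K(u,\s)$ is injective, and $u\rt\s$ is irreducible by Proposition \ref{key}.

We compute $o(u,\s)$ by \ref{planch}. By \eqref{lap}, the pairs formed by a letter of $u$ and one of the $\th_i$ or $\tilde\th_i$ contribute
$$
m(A-1)+m(D+1)-m(B)-m(C).
$$
If the line is not self-contragredient, there is no other contribution.

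Otherwise, the pairs formed by a letter of $u$ and $\s_c$ contribute $u(\alpha)+u(-\alpha)-2u(0)$. Finally, each unordered pair of positions in the support of $u$, with exponents $x$ and $y$, contributes $o(\nu^x\rho,\nu^{-y}\rho)$. We claim that the sum $\Sigma$ of these last terms is $2u(0)$.

This is clear if $A\ge1$, so let $A\le\frac12$. By \eqref{lap}, the sum over all ordered pairs, including the diagonal, is $u(1-A)$. The diagonal gives $u(\frac12)+u(-\frac12)-2u(0)$. Thus
$$
2\Sigma=u(1-A)-u(\tfrac12)-u(-\tfrac12)+2u(0).
$$
Since $1-A\le\min(B,C)$, we have $u(x)=x-A+1$ for $x\in A+\Z$ with $A-1\le x\le1-A$. In particular $u(1-A)=2-2A$. This equals $2u(0)$ if $A\in\Z$, and $u(\frac12)+u(-\frac12)$ otherwise. In both cases $\Sigma=2u(0)$.

So \eqref{crit} is the equality of the theorem.
\end{proof}

\section{Cores and lattices}

\subsection{Cores}
An irreducible representation of $G_r$ is \emph{reduced} if none of its words begins in $\J\cup\tilde\J$. An irreducible representation of $GL(r,F)$ is \emph{reduced} if no initial word begins in $\J$ and no final word ends in $\J$.

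Let $\s$ be an irreducible representation of $G_n$, and take a longest word of $\s$ with letters in $\J\cup\tilde\J$. Then $\s\hookrightarrow\th_1\t\dots\t\th_l\rt\s^0$ with $\s^0$ reduced. By \ref{words}, $\s^0$ is determined by $\s$, and so is the multiset of the $\th_i$ up to contragredients. We call $\s^0$ the \emph{core} of $\s$.

Fix a reduced $\s^0$, and for $\th\in\J$ put $\lambda(\th)=o(\th,\s^0)$. With $m$ taken for $\s^0$, \ref{planch} gives
$$
\lambda(\th)=m(\nu\th)+m(\nu^{-1}\th)-2m(\th)+\begin{cases}1&\text{if $\th\rt\s_c$ reduces,}\\0&\text{otherwise.}\end{cases}
$$
This function has finite support. It is non-negative, because $M(\th,\s^0)$ and $M(\tilde\th,\s^0)$ are holomorphic by (I2). Its sum over a full line contained in $\J$ is zero, so it vanishes on such lines.

For $\th=\nu^x\rho$ with $\rho\cong\tilde\rho$, $x\in\frac12\Z$ and $x\geq1$, choose $y\in\{0,\frac12\}$ with $x-y\in\Z$. Put $\kappa_\th=u(1-x,y,-y,x-1)^{(\rho)}$. This is a unitary Speh representation. Let
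\begin{equation}\label{kappa}
\kappa=\prod_{\th}\kappa_\th^{\t\lambda(\th)} .
\end{equation}
It is irreducible by \cite{T} and reduced by \ref{speh}. By \eqref{lap},
$$
o(\th,\kappa)=\lambda(\th)\qquad\text{for all }\th\in\J .
$$

\subsection{Lattices}
We treat two cases together. In the \emph{classical case} $\beta=\s^0$, and $H$ is a group $G_N$. In the \emph{linear case} $\beta=\kappa$, and $H$ is a general linear group.

Fix $\rho_1,\dots,\rho_n\in\J$. Let $M\subseteq H$ be the Levi subgroup carrying $\varrho=\rho_1\o\dots\o\rho_n\o\beta$. Put $\O=\mathbb C[[z_1,\dots,z_n]]$, with field of fractions $\mathbb K$. Let $\varrho_\O$ be $\varrho\o\O$, with $\rho_i$ twisted by $\nu^{z_i}$, and put
$$
\L_P=\Ind_P^H\varrho_\O .
$$
The parabolic subgroups $P$ with Levi factor $M$ correspond to the chambers cut out in $\mathbb R^n$ by the walls $t_i=t_j$ and $t_i=0$, and in the classical case also by the walls $t_i=-t_j$. If $\kappa$ is the representation of $GL(0)$, we keep the walls $t_i=0$ and attach the identity operator to them.

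To each crossing of a wall we attach a factor $r\in\mathbb K^\t$, so that the factors of two opposite crossings have product $j$. The factor depends only on the representations and variables involved.
\begin{enumerate}
\item[(a)] The wall $t_i=t_j$, with $\rho_i\ne\rho_j$. Take $r=1$ in one direction, fixed by a total order on $\J$, and $r=j$ in the other.
\item[(b)] The wall $t_i=t_j$, with $\rho_i=\rho_j$. The operator has a simple pole. After interchanging the two blocks, its residue is a scalar, since $\rho_i\t\rho_i$ is irreducible. The function $j$ is even. So we can take $r$ to be a unit divided by $z_i-z_j$, in such a way that the normalized operator becomes the identity at $z_i=z_j$.
\item[(c)] The wall $t_i=0$. Take $r=1$ in the direction of decreasing $t_i$. In the other direction take $r=j$, which is a unit times $z_i^{\lambda(\rho_i)}$.
\item[(d)] The wall $t_i=-t_j$. Take $r=1$ in the direction of decreasing $t_i+t_j$, and $r=j$ in the other. Here $j$ is a unit, because $\rho_i$ and $\tilde\rho_j$ are neither equal nor linked.
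\end{enumerate}
In (a) and (b) we use the same factors in both cases. In (a), (c) and (d) the standard operators are holomorphic by (I2).

Let $r_{Q|P}$ be the product of the factors along a minimal gallery. The operators $r_{Q|P}^{-1}J_{Q|P}$ are transitive. We use them to identify all the $\L_P\o\mathbb K$, so that the $\L_P$ become lattices in one representation.

Let $S$ be the group of permutations $w$ with $\rho_{w(i)}=\rho_i$ for all $i$. It acts by left translation by block permutation matrices, together with the permutation of tensor factors and variables. This action commutes with $H$ and with the identifications, and $w\L_P=\L_{wP}$. Thus the crossed product $\mathbb K\rt S$ acts. Put
$$
\A_{QP}=\{x\in\mathbb K\rt S;\ x\L_P\subseteq\L_Q\}.
$$
The following elements, which we call \emph{elementary}, lie in these sets:
\begin{itemize}
\item $\O\subseteq\A_{PP}$, and $w\in\A_{wP,P}$;
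\item $r_{Q|P}\in\A_{QP}$, if $P$ and $Q$ are adjacent along a wall of type (a), (c) or (d);
\item $1$ and $\partial=(z_i-z_j)^{-1}(1-s_{ij})$, if they are adjacent along a wall of type (b).
\end{itemize}
In the last case $\L_P=\L_Q$, and the transposition $s_{ij}$ acts trivially modulo $z_i-z_j$, by the normalization in (b).

\begin{proposition}\label{alg}
Every element of $\A_{QP}$ is a sum of products of elementary elements. Consequently $\A_{QP}\subseteq\mathbb K\rt S$ depends only on the relative orders of $0,t_1,\dots,t_n$ on the two chambers, and it is the same in the classical and in the linear case.
\end{proposition}

\begin{proof}
Let $d(P,Q)$ be the dimension of $P\backslash PQ$. It is the sum of the dimensions of the root spaces of the walls separating $P$ from $Q$.

For $w\in S$ choose a minimal gallery from $wP$ to $Q$. At each wall take its factor $r$, except that at a wall of type (b) we take $r(1-s_{ij})$, which is a unit times $\partial$. Compose these elements with $w$. The result is
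$$
b_w=r_{Q|wP}\,w+\sum_{w'}c_{w'}w'\in\A_{QP},
$$
where $d(w'P,Q)<d(wP,Q)$ in the sum. Indeed, choosing $s_{ij}$ instead of $1$ at a wall folds the gallery there and removes that crossing.

Now let $x=\sum_wc_wr_{Q|wP}\,w$ be a non-zero element of $\A_{QP}$. As a map from $\L_P$ to $\L_Q$, it is $\sum c_wJ_{Q|wP}\circ w$. Choose $w$ with $c_w\ne0$ and $d(wP,Q)$ maximal. The cells $Pw'^{-1}Q$, $w'\in S$, are distinct. By dimension, $Pw^{-1}Q$ does not meet the closure of any other cell that occurs in $x$.

By (I1) there is therefore an $f\in\L_P$ with $(xf)(1)=c_wv$, where $v\in\varrho_\O$ is non-zero modulo the maximal ideal of $\O$. Hence $c_w\in\O$. Subtract $c_wb_w$ and repeat. This shows that the $b_w$ form an $\O$-basis of $\A_{QP}$.

Across walls of type (d) the factors are units, so the lattice does not change. The other elementary elements agree in the two cases up to units of $\O$. This proves the second claim.
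\end{proof}

\subsection{The functor $\Psi$}
Choose one chamber for each order of $0,t_1,\dots,t_n$. Let $\L$ be the direct sum of the corresponding lattices, and let $\A=\bigoplus\A_{QP}$. By Proposition \ref{alg}, the algebra $\A$ is the same in the two cases.

Let $\m$ be the maximal ideal of $\O^S$, and put $\L_N=\L/\m^N\L$. Let $\M$ be the category of subquotients of finite direct sums of the $\L_N$. For $X\in\M$, consider the right $\A$-module
$$
\Psi(X)=\Hom_H(\L,X).
$$

\begin{lemma}\label{psi}
The functor $\Psi$ is exact on $\M$, and $\Psi(\L_N)=\A/\m^N\A$. Moreover $\Psi(X)\ne0$ if and only if, for some $P$, the Jacquet module $r_P(X)$ has a subquotient $\rho_1\o\dots\o\rho_n\o\beta'$. In that case $\beta'\cong\beta$.
\end{lemma}

\begin{proof}
By second adjointness, $\Hom_H(\L_P,X)=\Hom_M(\varrho_\O,r_{\bar P}X)$. Take the direct summand of $r_{\bar P}X$ on which the first $n$ factors of $M$ have only the subquotient $\rho_1\o\dots\o\rho_n$. It has the form $\rho_1\o\dots\o\rho_n\o Y(X)$, twisted by the $\nu^{z_i}$. Here $Y(X)$ is a representation of the last factor of $M$, with a commuting action of $\O$. The functor $Y$ is exact, and
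$$
\Hom_H(\L_P,X)=\Hom(\beta,Y(X)).
$$
We define $Y(\L_Q)$ by passing to the limit.

Since $\beta$ is reduced and $\J\cap\tilde\J=\emptyset$, the geometric lemma filters $Y(\L_Q)$ by copies of $\beta\o\O$, one for each $w\in S$. On the $w$-th copy, $z_i$ acts through the coefficient $z_{w(i)}$. These actions are distinct, so the filtration splits over $\mathbb K$. Thus $Y(\L_Q)$ embeds in a multiple of $\beta$. It follows that $Y(\L_Q)=\beta\o Y'$, with $Y'$ free of rank $|S|$ over $\O$.

Hence $Y(X)$ is a multiple of $\beta$ for every $X\in\M$. This gives exactness and the last two claims.

By adjunction, $Y'$ consists of the $\O^S$-linear $H$-maps $\L_P\to\L_Q$. Over $\mathbb K$ these form a space of dimension $|S|$, which contains $\mathbb K\rt S$ and so equals it. Hence $Y'=\A_{QP}$. Reducing modulo $\m^N$ gives the formula for $\Psi(\L_N)$.
\end{proof}

Thus $\L_N$ is projective among the subquotients of its multiples, and its endomorphism algebra is $\A/\m^N\A$. So $\Psi$ gives a bijection from the irreducible $X\in\M$ with $\Psi(X)\ne0$ onto the simple $\A/\m\A$-modules.

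In the classical case these $X$ are the irreducible representations with core $\s^0$ whose removed letters are $\rho_1,\dots,\rho_n$, up to contragredients. For such a $\s$ we \emph{define} $\s^\flat$ as the irreducible representation in the linear case with
$$
\Psi(\s^\flat)\cong\Psi(\s).
$$
For $n=0$ this gives $(\s^0)^\flat=\kappa$.

\section{Reduction to general linear groups}

Let $\tau$ be an irreducible representation with cuspidal support $(\rho_1,\dots,\rho_k)$ in $\J$. Let $X$ lie in the category $\M$ attached to $\rho_{k+1},\dots,\rho_n$ and $\beta$. Denote by $\Ind_+(\tau\o X)$ and $\Ind_-(\tau\o X)$ the representations induced through the standard maximal parabolic subgroup and through its opposite. In the classical case they are $\tau\rt X$ and $\tilde\tau\rt X$. In the linear case they are $\tau\t X$ and $X\t\tau$.

\begin{lemma}\label{ind}
The representation $\Ind_\pm(\tau\o X)$ lies in $\M$. The module $\Psi(\Ind_\pm(\tau\o X))$ is obtained from $\tau$ and $\Psi(X)$ by the same formula in the two cases.
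\end{lemma}

\begin{proof}
Let $\L^1,\A^1$ be the objects attached to $\rho_{k+1},\dots,\rho_n$ and $\beta$. Let $\L^0,\A^0$ be the objects attached to $\rho_1,\dots,\rho_k$ in the general linear group of $\tau$, without a last factor. In the latter situation $\Psi$ kills no non-zero representation.

Let $e_\pm\in\A$ be the idempotent of the orders in which $t_1,\dots,t_k$ are all larger, respectively all smaller, than $0$ and the other $t_i$. After completion, $\Ind_\pm(\L^0\o\L^1)=e_\pm\L$. This gives the first claim. Our normalization is made wall by wall. So induction of morphisms is the map $\A^0\o\A^1\to e_\pm\A e_\pm$ that comes from the obvious inclusion of crossed products. This map is the same in the two cases.

If $\Psi(X)=0$, then $\Psi(\Ind_\pm(\tau\o X))=0$. Indeed, a subquotient as in Lemma \ref{psi} has $n$ letters, of which $\tau$ supplies at most $k$. By the geometric lemma, $X$ would have to supply all of its own $n-k$ letters.

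Now choose presentations of $\Psi(\tau)$ and $\Psi(X)$ by free modules over $\A^0/\m^N\A^0$ and $\A^1/\m^N\A^1$. They lift to complexes of multiples of $\L^0_N$ and $\L^1_N$ over $\tau$ and $X$. The first complex is exact, and the homology of the second is killed by $\Psi$. Induce them and apply $\Psi$. By exactness and the preceding paragraph,
$$
\Psi(\Ind_\pm(\tau\o X))\cong\big(\Psi(\tau)\o\Psi(X)\big)\o_{\A^0\o\A^1}e_\pm\A .\qedhere
$$
\end{proof}

Call $X\in\M$ \emph{clean} if $\Psi$ kills none of its irreducible subrepresentations and none of its irreducible quotients.

\begin{lemma}\label{clean}
\begin{enumerate}
\item If $X$ is clean, so is $\Ind_\pm(\tau\o X)$.
\item If $X$ is clean, then $\Psi$ carries its socle and cosocle to those of $\Psi(X)$. Further, $X$ is irreducible if and only if $\Psi(X)$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be an irreducible subrepresentation or quotient of $\Ind_\pm(\tau\o X)$. By Frobenius reciprocity or by second adjointness, a Jacquet module of $W$ has a subquotient $\tau\o X_1$. Here $X_1$ is an irreducible subrepresentation or quotient of $X$, so $\Psi(X_1)\ne0$. Transitivity of Jacquet modules and Lemma \ref{psi} give $\Psi(W)\ne0$.

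(2) Since $\L_N$ is projective, every submodule of $\Psi(X)$ is $\Psi(W)$ for some $W\subseteq X$.

For a simple submodule take $W$ minimal. Every proper subrepresentation of $W$ is then killed by $\Psi$, and so is zero by cleanness. Thus $W$ is irreducible.

For a maximal submodule take $W$ maximal. Every proper quotient of $X/W$ is then killed by $\Psi$, and so is zero. Thus $X/W$ is irreducible.

Conversely, the irreducible subrepresentations and quotients of $X$ go to simple modules. Finally, if $0\ne W\ne X$, then both $\Psi(W)$ and $\Psi(X/W)$ are non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have
$$
\pi\rt\s=\Ind_+\big(\pi_+\o\Ind_-(\pi_-\o\s)\big),\qquad
\pi_+\t\s^\flat\t\pi_-=\Ind_+\big(\pi_+\o\Ind_-(\pi_-\o\s^\flat)\big).
$$
By Lemma \ref{ind}, applied twice, these two representations have isomorphic images under $\Psi$. Both are clean by Lemma \ref{clean}(1). Now Lemma \ref{clean}(2) gives the claims about irreducibility, socle and cosocle.

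The special cases $\pi=\th$ and $\pi=\tilde\th$ give \eqref{rule}. The socles in \eqref{rule} are irreducible, since this is known for general linear groups (see \cite{LM1}). Every irreducible $\s$ is reached from its core by finitely many such socles. So \eqref{kappa} and \eqref{rule} determine $\s^\flat$.
\end{proof}

The proof gives slightly more. An irreducible $\s'$ with the same core as $\s$ has the same multiplicity in $\pi\rt\s$ as $\s'^\flat$ has in $\pi_+\t\s^\flat\t\pi_-$. We make no claim about the other composition factors.

\section{Relation with earlier results}

\subsection{Results for special $\s$}
For cuspidal $\s$, E. Lapid and M. Tadi\'c \cite{LT} proved that $\pi\rt\s$ reduces if the support of $\pi$ contains a reducibility point. They also gave a complete criterion for ladder $\pi$. In this case $e_\pm=0$ and $m=0$, so Theorem \ref{T2} reads $u(\alpha)+u(-\alpha)=0$, in agreement with their result. The question whether irreducibility can be tested in corank one also goes back to \cite{LT}. Theorem \ref{T3} answers it in the stated range.

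For $\s$ of Arthur type, H. Atobe \cite{A} determined the socle of $u\rt\s$, and hence its irreducibility, for all $s$. B. Bo\v snjak and A. Stadler \cite{BS} treated several Speh factors in that situation. Their results include the small twists that we leave open, but they rest on the theory of Arthur packets and do not apply to other $\s$.

For cuspidal $\pi$ and arbitrary $\s$, see C. Jantzen \cite{J} and H. Atobe and A. M\'inguez \cite{AM}. Their algorithms compute the socles on the left-hand sides of \eqref{rule} from Langlands data. They therefore make $\s^\flat$ effectively computable.

\subsection{Results for general linear groups}
E. Lapid and A. M\'inguez \cite{LM1} gave a combinatorial irreducibility criterion for the product of a ladder representation and an arbitrary irreducible representation. By Theorem \ref{T1}, it now decides the irreducibility of $\pi\rt\s$ in two further situations:
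\begin{itemize}
\item $\pi$ is a ladder representation supported in $\J$, and $\s$ is arbitrary;
\item $\pi$ is an arbitrary irreducible representation supported in $\J$, and $\s^\flat$ is a ladder representation.
\end{itemize}
The same applies to the recent work on $\square$-irreducible factors in \cite{LM3} and \c\cite{Dr}.

The idea of removing a maximal part of the Jacquet module is that of the derivatives in \cite{J}, \cite{LM1} and \cite{AM}. The elementary elements of the fifth section resemble the generators of B. Webster's algebras with one red strand \cite{We}, and of the type $B$ algebras of M. Varagnolo and E. Vasserot \cite{VV}. We have not used the theory of those algebras.

\subsection{The exceptional representations}
The hypothesis of Theorem \ref{T1} is used in two places. It makes the walls $t_i=-t_j$ invisible, and it prevents sign changes from fixing the inducing data. Both properties fail for exceptional representations, and we do not know a substitute for $\s^\flat$ there.

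\end{document}
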